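\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\Err{{\rm Err}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \large Mapping thermal systems onto harmonic oscillators}\\
{\bf \large beyond linear response}

\vspace*{1 cm}
{\LARGE Abstract}
\end{center}
The fluctuation-dissipation theorem (FDT) involves the thermal average of the commutator $[A(t),A(0)]$, and this average can always be reproduced by fictitious harmonic oscillators. We show that the thermal {\it variance} of the same commutator decides whether the equivalence survives beyond linear response. Consider any bosonic or fermionic system at temperature $0<T<\infty$, coupled to a quantum probe through an observable with transition frequencies in a given band. At any coupling strength, replacing the system by the oscillators changes the state of the probe by at most a constant times the standard deviation of the commutator. No independence, locality or decay of correlations is assumed. The bound has the optimal dependence on the standard deviation and on the coupling, and a converse holds under a moment condition. A weaker bound covers arbitrary spectra. We also show that a system with vanishing third and fifth order susceptibilities is a statistical mixture of oscillator systems.

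\section{Introduction}

Since the work of Feynman and Vernon\,\cite{fv}, the environment of a quantum system has usually been described as a set of harmonic oscillators. Caldeira and Leggett\,\cite{cl} justified this description for a weakly perturbed environment at $T=0$. Branchina, Di Liberto and Lodato\,\cite{bdl} treated $T\neq0$. To any system and any observable $A$ they associated oscillators at the same temperature with the same power spectrum and the same linear susceptibility, the two quantities related by the FDT\,\cite{cw}.

That mapping is a statement on two-point functions. It applies equally well to a crystal and to a single spin, although a spin is easily told apart from an oscillator. Oscillator models, on the other hand, are used at strong coupling, where correlation functions of all orders matter. We would therefore like to know for which systems the mapping holds to all orders, and with what error.

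The available answers rest on the central limit theorem. For an environment made of $N$ independent components, each coupled with strength $N^{-1/2}$, the higher cumulants disappear as $N\to\infty$\,\cite{makri,dlgb}. Fantechi and Merkli\,\cite{fm} proved that, for identical finite dimensional components, the reduced dynamics then converges to that produced by oscillators. This is the closest result to ours. For interacting lattice systems with sufficiently fast decay of correlations, Goderis, Verbeure and Vets\,\cite{gvv} showed that extensive fluctuations become Bose fields, and Cramer et al.\,\cite{cbgas} obtained a convergence rate for the distribution of one extensive observable. All these conditions are sufficient ones, and all refer to a decomposition of the environment into nearly independent parts.

In this work we give a criterion which needs no such decomposition. Let $\delta$ be the largest thermal standard deviation of $[A(t),A(0)]$, and $\Lambda$ the time integrated strength of the coupling to a probe. For observables with transition frequencies in a fixed band, we prove that the final states of the probe, computed with the real system and with the oscillators of\,\cite{bdl}, satisfy
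\be\label{intro}
\|\rho_P-\rho_P^{\,osc}\|_1\le C\,e^{C\Lambda^2}\,\delta\,.
\ee
The constant depends only on the band, measured in units of the temperature. Neither the power of $\delta$ nor the form $e^{C\Lambda^2}$ can be improved. We also prove a converse and an extension to arbitrary spectra.

Since $\delta^2$ is a combination of connected four-point functions, Eq.\,(\ref{intro}) is a ``fourth moment theorem''. Such theorems are known for variables in a fixed Wiener or Wigner chaos\,\cite{nupe,nope,knps}. Here thermal equilibrium takes the place of that structural hypothesis. There are also exact results of the same kind without error estimates. Baumann\,\cite{bau} showed that a relativistic scalar field is a generalized free field if one even truncated vacuum function vanishes, or if one multiple commutator is a number (see also\,\cite{rob,bh}).

Our derivation uses the identity behind Gaudin's proof of the thermal Wick theorem\,\cite{gau}, in the way in which integration by parts is used in Stein's method\,\cite{nope}. The difficulty is that $\delta$ refers to equilibrium, while the probe drives the system away from it. Moreover, the higher moments of $A$ may be infinite. The new step, which solves both problems, shows that a small $\delta$ forces $A$ to have Gaussian tails up to a small remainder.

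In section 2 we recall the mapping and collect the relations that we need. In section 3 we derive Eq.\,(\ref{intro}). Section 4 deals with arbitrary spectra, the converse, optimality and exactly linear response. Section 5 contains comments and conclusions.

\section{The fluctuation-dissipation theorem and the variance of the commutator}

We set $\hbar=1$. Let $H$ have eigenstates $|i\ra$ and eigenvalues $E_i$, with $Z=\sum_ie^{-\beta E_i}<\infty$ and $0<\beta<\infty$. We write $\varrho_i=e^{-\beta E_i}/Z$, $\la X\ra=\sum_i\varrho_iX_{ii}$ and $X(t)=e^{iHt}Xe^{-iHt}$. The observable $A$ is normalized so that
\be
\la A\ra=0\,,\qquad \la A^2\ra\le1\,.
\ee
Unless otherwise stated, $A$ is {\it band limited}: for some $0<\omega_0\le\Omega<\infty$,
\be\label{band}
A_{ij}=0\quad\mbox{unless}\quad \omega_0\le|E_i-E_j|\le\Omega\,.
\ee
It need not be bounded. We say that a matrix $X$ has width $w$ if $X_{ij}=0$ for $|E_i-E_j|>w$. Such matrices preserve the space of finite energy vectors, i.e.\ finite combinations of the $|i\ra$, and their products are understood on this space.

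The mapping of\,\cite{bdl} assigns an oscillator of frequency $E_j-E_i$, with annihilation operator $c_{ji}$, to each pair with $E_j>E_i$. It replaces $A$ by
\be\label{map}
A_{osc}=\sum_{E_j>E_i}(\varrho_i-\varrho_j)^{1/2}\,|A_{ij}|\,(c_{ji}+c_{ji}^\dagger)\,.
\ee
At inverse temperature $\beta$ we have $(\varrho_i-\varrho_j)\la c_{ji}^\dagger c_{ji}\ra=\varrho_j$, and therefore
\be
G(t)\equiv\la A(t)A(0)\ra=\la A_{osc}(t)A_{osc}(0)\ra\,,\qquad |G(t)|\le1\,.
\ee

The linear susceptibility is $i\la[A(t),A(0)]\ra$ for $t>0$. We are interested in what this average leaves out:
\be
D(t,s)=[A(t),A(s)]-\la[A(t),A(s)]\ra\,,\qquad
\Delta(t-s)^2=\la D(t,s)^\dagger D(t,s)\ra\,.
\ee
Thus $\Delta^2$ is the connected part of the squared commutator of Larkin and Ovchinnikov\,\cite{lo}. In interacting systems it may grow with time, so we fix any $k\ge0$ and define
\be
\delta_k=\sup_t\,\frac{\Delta(t)}{(1+|t|/\beta)^k}\,.
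\ee
The quantity in Eq.\,(\ref{intro}) is $\delta_0$. From now on $C$ denotes constants, possibly different at each occurrence, which depend only on $\beta\omega_0$, $\beta\Omega$ and $k$.

Let $\kappa(t_1,t_2,t_3,t_4)$ be $\la A(t_1)\cdots A(t_4)\ra$ minus its three Wick pairings. The sum of the pairings $(13)(24)$ and $(14)(23)$ is symmetric in $t_1,t_2$ and drops out of a product of commutators. Hence
\be\label{kappa}
\Delta(t)^2=\kappa(0,t,t,0)+\kappa(t,0,0,t)-\kappa(0,t,0,t)-\kappa(t,0,t,0)\,.
\ee

We now replace the classical force of linear response theory by a quantum probe. In the interaction picture,
\be
V(t)=-S(t)\otimes A(t)\,,\quad 0\le t\le\tau\,,\qquad \Lambda=\int_0^\tau\|S(t)\|\,dt\,,
\ee
where $S(t)$ is a bounded, Hermitian, piecewise strongly continuous operator on an arbitrary Hilbert space. The probe starts in any state, uncorrelated with the thermal system. We call $U(t,s)$ the propagator. For unbounded $A$ it may be any strongly continuous unitary propagator which obeys $\partial_sU(t,s)=iU(t,s)V(s)$ on finite energy vectors. Let $\rho_P$ be the state of the probe at time $\tau$, and $\rho_P^{\,osc}$ the state obtained with $A_{osc}$ in place of $A$. The error of the mapping is
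\be
\Err=\|\rho_P-\rho_P^{\,osc}\|_1\le2\,,
\ee
where $\|X\|_p=(\Tr|X|^p)^{1/p}$. The probe may contain reference systems and memories, so entangled inputs and intermediate measurements on it are included.

Two tools will be needed. The first is an operator form of the FDT. For an integrable function $f$, let $X[f]=\int f(t)X(t)\,dt$. Then $X[f]_{ij}=\hat f(E_i-E_j)X_{ij}$, with $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. Choose $\hat g$ smooth, compactly supported and equal to $(1-e^{\beta\omega})^{-1}$ for $\omega_0\le|\omega|\le\Omega$, and set $B=A[g]$. As $(\varrho_i-\varrho_j)B_{ij}=\varrho_iA_{ij}$, we obtain Gaudin's identity
\be\label{fdt}
\la A(t)\,W\ra=\la\,[B(t),W]\,\ra\,.
\ee
It holds for every $W$ of finite width with $\la W^\dagger W\ra<\infty$, all sums being absolutely convergent by the Schwarz inequality. The choice $W=A(0)$ gives the FDT.

The second tool is a family of norms. Let $P_E$ be the finite rank projector on energies $\le E$. The Gibbs state is a superposition of these projectors, a device familiar from operator algebras\,\cite{connes}:
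\be
\frac{e^{-\beta H}}{Z}=\int P_E\,d\mu(E)\,,\qquad d\mu(E)=\frac{\beta e^{-\beta E}}{Z}\,dE\,.
\ee
For $p\ge1$ we define
\be
N_p(X)=\Big(\int\|XP_E\|_p^p\,d\mu(E)\Big)^{1/p}.
\ee
Since $\int\Tr P_E\,d\mu=1$, H\"older's inequality shows that $N_p$ increases with $p$. Moreover, for $1/p+1/p'=1$,
\be\label{basic}
N_2(X)^2=\la X^\dagger X\ra\,,\quad |\la X\ra|\le N_1(X)\,,\quad |\la X^\dagger Y\ra|\le N_p(X)N_{p'}(Y)\,.
\ee
The norms are invariant under time evolution, so $N_p(X[f])\le N_p(X)\int|f|$. Jensen's inequality in an eigenbasis of $P_EA^2P_E$ gives $N_{2m}(A)^{2m}\le\la A^{2m}\ra$ for integer $m$.

If $X$ has width $w$, then $XP_E=P_{E+w}XP_E$. A shift of $E$ by $w$ in the integrand multiplies an integral over $d\mu$ by $e^{\beta w}$. It follows that $N_p(X^\dagger)\le e^{\beta w}N_p(X)$. In the same way, inserting projectors between the factors of a product and applying H\"older's inequality to the trace and to the integral, we get
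\be\label{holder}
N_r(X_1\cdots X_m)\le e^{m\beta w}\prod_{j}N_{p_j}(X_j)\,,\qquad \frac1r=\sum_j\frac1{p_j}\le1\,.
\ee
Here $X_2,\dots,X_m$ have width $w$, while no condition on the width of $X_1$ is needed.

\section{Mapping onto harmonic oscillators to all orders}

The bound that we seek is trivial if $\delta_k>1$. We therefore take any $\delta>0$ with $\delta_k\le\delta\le1$, and put $\epsilon=(1+\tau/\beta)^k\delta$. We shall first split $A$ into a part with Gaussian tails and a small remainder, then prove an approximate Wick theorem for the first part, and finally compare the dynamics.

Write $A=a+a^\dagger$, where $a$ contains the matrix elements which lower the energy. We have $a=A[h]$, with $\hat h$ smooth and compactly supported, equal to $1$ on $[-\Omega,-\omega_0]$ and to $0$ on $[\omega_0,\Omega]$. Thus
\be
[a,a^\dagger]=\gamma+D_0\,,\qquad D_0=\iint h(t)\overline{h(s)}\,D(t,s)\,dt\,ds\,,
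\ee
where $\gamma=\la[a,a^\dagger]\ra\le\la A^2\ra\le1$. As $h$ decays faster than any power, $N_2(D_0)\le C\delta$.

Consider the finite matrix $Q_E=P_Ea^\dagger aP_E$. It has the same nonzero eigenvalues as $aP_Ea^\dagger$. Since $a$ lowers the energy by at least $\omega_0$, the latter acts in the range of $P_{E'}$, with $E'=E-\omega_0$. On this range,
\be\label{ladder}
aP_Ea^\dagger\le P_{E'}aa^\dagger P_{E'}\le Q_{E'}+1+P_{E'}D_0P_{E'}\,.
\ee
Let $X_+$ denote the positive part of a Hermitian matrix $X$. The quantity $\|X_+\|_2$ is the Hilbert-Schmidt distance of $X$ from the cone of negative semidefinite matrices. It therefore increases with $X$ and satisfies $\|(X+Y)_+\|_2\le\|X_+\|_2+\|Y\|_2$. For integers $n\ge1$, Eq.\,(\ref{ladder}) then gives
\begin{align}
\|Q_E\|_2&\le\|Q_{E'}\|_2+\|P_{E'}\|_2+\|D_0P_{E'}\|_2\,,\label{l0}\\
\|(Q_E-n)_+\|_2&\le\|(Q_{E'}-n+1)_+\|_2+\|D_0P_{E'}\|_2\,.\label{l1}
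\end{align}
Define $\Gamma_n^2=\int\|(Q_E-n)_+\|_2^2\,d\mu$ and $q=e^{-\beta\omega_0/2}<1$. When we take the $L^2(d\mu)$ norm of these inequalities, the shift from $E$ to $E'$ produces a factor $q$:
\be
\Gamma_0\le q\,(\Gamma_0+1+C\delta)\,,\qquad \Gamma_n\le q\,(\Gamma_{n-1}+C\delta)\,.
\ee
The first inequality also holds with the integral restricted to $E\le E_{max}$, where it is finite. Letting $E_{max}\to\infty$, we get $\Gamma_0\le C$. The second one then gives $\Gamma_n\le C(q^n+\delta)$. If $K$ is the smallest positive integer with $q^K\le\delta$, we conclude that
\be\label{tail}
\Gamma_n\le Cq^n\quad(0\le n\le K)\,,\qquad \Gamma_K\le C\delta\,.
\ee

For $u\ge0$, let $\nu(u)$ be the integral over $d\mu$ of the number of eigenvalues of $Q_E$ larger than $u$. We have $\nu\le1$ and $\nu(n+1)\le\Gamma_n^2$, so $\nu(u)\le Cq^{2u}$ for $u\le K$. For all $p\ge2$ this implies
\be\label{low}
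\int\Tr\min(Q_E,K)^{p/2}\,d\mu=\frac p2\int_0^Ku^{p/2-1}\nu(u)\,du\le(Cp)^{p/2}.
\ee
For $p=2$ and $p=4$ we also have $(\sqrt u-\sqrt K)_+^p\le(u-K)_+^2$, so that
\be\label{high}
\int\Tr(\sqrt{Q_E}-\sqrt K)_+^p\,d\mu\le\Gamma_K^2\le C\delta^2\,.
\ee

To turn these estimates into a decomposition of $a$, we introduce the energy shells $\Pi_n=P_{n\Omega}-P_{(n-1)\Omega}$. In the singular value decomposition of each block $a\Pi_n$, we split every singular value as $s=\min(s,\sqrt K)+(s-\sqrt K)_+$. Summing over the blocks defines $a=a_<+a_>$. The $n$-th block maps shell $n$ into shells $n-1$ and $n$. Hence $a_<$ and $a_>$ have width $2\Omega$. Blocks with different $n$ of the same parity have orthogonal domains and orthogonal ranges. In particular, $\|a_<\|\le2\sqrt K$.

Let $X$ be $a_<$ or $a_>$. Correspondingly, let $\phi(u)$ be $\min(u,K)^{p/2}$ or $(\sqrt u-\sqrt K)_+^p$. Treating the two parities separately, we find
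\be\label{blocks}
N_p(X)^p\le2^p\sum_n\frac{e^{-\beta(n-1)\Omega}}{Z}\,\Tr\phi(\Pi_na^\dagger a\Pi_n)
\le\frac{2^pe^{\beta\Omega}}{1-e^{-\beta\Omega}}\int\Tr\phi(Q_E)\,d\mu\,.
\ee
The first step holds because block $n$ contributes only for $E>(n-1)\Omega$. For the second, note that $\Pi_na^\dagger a\Pi_n$ is a compression of $Q_E$ when $E\ge n\Omega$. As $\phi$ is nondecreasing and $\phi(0)=0$, eigenvalue interlacing gives $\Tr\phi(\Pi_na^\dagger a\Pi_n)\le\Tr\phi(Q_E)$, which we integrate over $n\Omega\le E<(n+1)\Omega$.

Setting $x=a_<+a_<^\dagger$ and $y=a_>+a_>^\dagger$, we obtain from Eqs.\,(\ref{low})--(\ref{blocks}) the decomposition $A=x+y$, with
\be\label{split}
N_p(x)\le C\sqrt p\quad(p\ge2)\,,\qquad N_2(y)\le C\delta\,,\qquad N_4(y)\le C\delta^{1/2}\,.
\ee
Both terms are Hermitian and have width $2\Omega$, and $x$ is bounded.

Let $W_1$ and $W_2$ be products of operators $x(t)$ or $x[g](t)$, with $m$ factors in total. Let $Y$ have width $4\Omega$, and let $r,p\ge1$ satisfy $1/s\equiv1/r-1/p\in[1/8,1/2]$. Assigning the exponent $ms$ to each of the $m$ factors in Eq.\,(\ref{holder}), we get
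\be\label{word}
N_r(W_1YW_2)\le C^{m+1}m^{m/2}\,N_p(Y)\,,
\ee
with $0^0=1$. If $W_1=1$, the width of $Y$ is irrelevant.

We can now prove the approximate Wick theorem. Take $t_1,\dots,t_n\in[0,\tau]$ in any order, and write $x_j=x(t_j)$, $y_j=y(t_j)$. Using $x_1=A(t_1)-y_1$ and Eq.\,(\ref{fdt}),
\be\label{rec}
\la x_1\cdots x_n\ra=\sum_{j=2}^n\la x_2\cdots x_{j-1}[B(t_1),x_j]\,x_{j+1}\cdots x_n\ra-\la y_1x_2\cdots x_n\ra\,.
\ee
The average of $[B(t_1),A(t_j)]$ is $G(t_1-t_j)$, again by Eq.\,(\ref{fdt}). Since $B=x[g]+y[g]$,
\begin{align}
[B(t_1),x_j]={}&G(t_1-t_j)+\int g(u)D(t_1+u,t_j)\,du\nonumber\\
&-[x[g](t_1),y_j]-[y[g](t_1),y_j]\,.
\end{align}
The $N_2$ norm of the integral is at most $C\epsilon$. That of the last commutator is at most $CN_4(y)^2\le C\delta$, and $N_2(y)\le C\delta$. Apart from the terms containing $G$, Eq.\,(\ref{rec}) therefore consists of at most $4n$ terms $\la W_1YW_2\ra$, with $m<n$ and $N_2(Y)\le C\epsilon$. By Eq.\,(\ref{word}) with $(r,p)=(1,2)$, their sum is at most $\epsilon\,(C_1n)^{n/2}$ for a constant $C_1$.

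The terms containing $G$ form Wick's recursion, which the oscillators obey exactly. Let $e_n$ be the supremum of
$|\la x_1\cdots x_n\ra-\la A_{osc}(t_1)\cdots A_{osc}(t_n)\ra|$ over the times. Then $e_0=0$, $e_1\le\epsilon\,C_1^{1/2}$ and $e_n\le(n-1)e_{n-2}+\epsilon\,(C_1n)^{n/2}$. By induction,
\be\label{wick}
e_n\le\epsilon\,(C_2n)^{n/2}\,,\qquad C_2=\max(2,4C_1)\,.
\ee

Let us turn to the dynamics. We call $U_x(t,s)$ the unitary propagator obtained with $x$ in place of $A$, and $\rho_P^{\,x}$ the resulting state of the probe. As in\,\cite{fm}, we compare Dyson series term by term. In the expectation of a probe observable $O$ with $\|O\|\le1$, the term of order $n$ is an integral of $n$-point functions with total weight at most $(2\Lambda)^n/n!$. The series for the oscillators converges, because their $n$-point functions are bounded by $n^{n/2}$. Since $\sum_nz^nn^{n/2}/n!\le Ce^{Cz^2}$, Eq.\,(\ref{wick}) gives
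\be\label{xosc}
\|\rho_P^{\,x}-\rho_P^{\,osc}\|_1\le Ce^{C\Lambda^2}\epsilon\,.
\ee

It remains to restore $y$. Here we cannot expand $U$, whose Dyson series may diverge. By convexity we may take the probe in a pure state $\psi$, and we purify the Gibbs state by setting $\Psi=\psi\otimes\sum_i\sqrt{\varrho_i}\,|i\ra|i\ra$. Let ${\cal W}$ and ${\cal W}'$ each be a product of at most two propagators $U_x$ and of probe operators of norm at most one. We expand them in Dyson series and use Eq.\,(\ref{word}), with $(r,p)=(2,4)$ and $(1,2)$ respectively. This gives
\be\label{ins}
\|y(u){\cal W}\Psi\|\le Ce^{C\Lambda^2}\delta^{1/2}\,,\qquad
|({\cal W}'\Psi,\,y(u){\cal W}\Psi)|\le Ce^{C\Lambda^2}\delta\,.
\ee
For $\Phi=\Psi$ and for $\Phi=\Psi_O\equiv OU_x(\tau,0)\Psi$, and for either order of $s$ and $t$, we have Duhamel's formula
\be\label{duh}
[U(t,s)-U_x(t,s)]\,\Phi=i\int_s^tU(t,u)\,S(u)y(u)\,U_x(u,s)\,\Phi\,du\,.
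\ee
To justify it for unbounded $A$, replace $\Psi$ by $P_E\Psi$ and truncate the series for $U_x$. All vectors then have finite energy and can be differentiated. The truncation error vanishes in the limit because $x$ is bounded, and the terms containing $y$ converge absolutely, uniformly in $E$, by Eq.\,(\ref{word}).

By Eq.\,(\ref{ins}), the vector in Eq.\,(\ref{duh}) has norm at most $Ce^{C\Lambda^2}\delta^{1/2}$. Put $\xi=[U(\tau,0)-U_x(\tau,0)]\Psi$. Then
\begin{align}
\Tr O(\rho_P-\rho_P^{\,x})&=2\,{\rm Re}\,(\Psi_O,\xi)+(\xi,O\xi)\,,\\
(\Psi_O,\xi)&=i\int_0^\tau\big(U(u,\tau)\Psi_O,\;S(u)y(u)U_x(u,0)\Psi\big)\,du\,.\label{cross}
\end{align}
The term $(\xi,O\xi)$ is at most $Ce^{C\Lambda^2}\delta$. In Eq.\,(\ref{cross}) we replace $U(u,\tau)$ by $U_x(u,\tau)$. The change involves the scalar product of two vectors of order $\delta^{1/2}$, so it obeys the same bound. So does the remaining integral, by the second inequality in Eq.\,(\ref{ins}). Hence $\|\rho_P-\rho_P^{\,x}\|_1\le Ce^{C\Lambda^2}\delta$.

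Adding Eq.\,(\ref{xosc}) and letting $\delta$ decrease to $\delta_k$, we arrive at our main result. {\it For every system at inverse temperature $\beta$, every observable which satisfies Eq.\,(\ref{band}) and $\la A^2\ra\le1$, and every probe,}
\be\label{main}
\Err\le C\,e^{C\Lambda^2}\,(1+\tau/\beta)^k\,\delta_k\,,
\ee
{\it where $C$ depends only on $\beta\omega_0$, $\beta\Omega$ and $k$.} Taking $k=0$ and using Eq.\,(\ref{kappa}), we also obtain the fourth moment theorem
\be\label{fourth}
\Err\le C\,e^{C\Lambda^2}\,\big(\sup|\kappa|\big)^{1/2}\,.
\ee

\section{Range of validity of the mapping}

We first remove the restriction (\ref{band}). Let $A$ be a bounded observable with $\la A\ra=0$, $\la A^2\ra\le1$ and $\la A^4\ra\le M$. Constants may now depend on $M$, but not on $\|A\|$. The oscillators are still given by Eq.\,(\ref{map}). Choose any band $[\omega_0,\Omega]$, and let
\be
\eta^2=\sum_{|E_i-E_j|\notin[\omega_0,\Omega]}\varrho_i\,|A_{ij}|^2
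\ee
be the spectral weight outside it. Take $\hat f$ smooth and even, with $0\le\hat f\le1$, equal to $1$ on the band and supported in $\omega_0/2\le|\omega|\le2\Omega$. Put $A'=A[f]$ and $A''=A-A'$. Then $N_2(A'')\le\eta$ and $N_4(A'')\le C$. The observable $A'$ is band limited, and its parameter $\delta_k$ is at most $C$ times that of $A$. We may assume that $\epsilon$ is small, since otherwise the bound below is trivial. Section 3 then provides a decomposition $A'=x+y$.

We must control $A''$ in the driven state. Fix $u\in[0,\tau]$, and let $R=A''(u)$ and $F(v)=\|RU_x(v,0)\Psi\|^2$. Then
\be
F'(v)=i\big(U_x(v,0)\Psi,\;S(v)[R^2,x(v)]\,U_x(v,0)\Psi\big)\,.
\ee
Write $[R,A'(v)]=\zeta+D'$, where $\zeta$ is the thermal average. We have $|\zeta|\le2\eta$. The operator $D'$ is an anti-Hermitian time average of $D$, with $N_2(D')\le C\epsilon$. Therefore
\be
[R^2,x(v)]=2\zeta R+RY-Y^\dagger R\,,\qquad Y=D'-R\,y(v)\,,
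\ee
and $N_2(Y)\le C\epsilon+CN_4(R)N_4(y)\le C\epsilon^{1/2}$.

In the terms containing $Y$ we expand $U_x$. By Eq.\,(\ref{basic}),
\be
|\la W_1RYW_2\ra|\le N_{8/3}(RW_1^\dagger)\,N_{8/5}(YW_2)\,.
\ee
Eq.\,(\ref{word}) bounds the two factors in terms of $N_4(R)$ and $N_2(Y)$, and the terms with $Y^\dagger R$ are complex conjugates of these. Summing the series,
\be
|F'|\le\|S\|\,(4\eta\sqrt F+\vartheta)\,,\qquad \vartheta=Ce^{C\Lambda^2}\epsilon^{1/2}\,.
\ee
The maximum $F_*$ of $F$ thus obeys $F_*\le\eta^2+4\eta\Lambda\sqrt{F_*}+\Lambda\vartheta$, which gives $\sqrt{F_*}\le(1+4\Lambda)\eta+\sqrt{\Lambda\vartheta}$. Duhamel's formula with the perturbation $A''+y$ now yields
\be
\|\rho_P-\rho_P^{\,x}\|_1\le2\Lambda(1+4\Lambda)\,\eta+Ce^{C\Lambda^2}\epsilon^{1/4}\,.
\ee
For the oscillators the same computation holds with $Y=0$. It shows that replacing $A_{osc}$ by $A_{osc}[f]$, which is the image of $A'$, costs at most $2\Lambda(1+4\Lambda)\eta$. Together with Eq.\,(\ref{xosc}) for $A'$, this proves that {\it for an arbitrary spectrum and any choice of the band}
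\be\label{general}
\Err\le4\Lambda(1+4\Lambda)\,\eta+Ce^{C\Lambda^2}\big[(1+\tau/\beta)^k\delta_k\big]^{1/4}\,.
\ee

The coefficient of $\eta$ does not depend on the band. Consider then a sequence of systems at fixed $\beta$, with $\la A^4\ra$ bounded and $\delta_k\to0$. Suppose that their spectral measures converge weakly to a measure with no atom at $\omega=0$, as for an Ohmic spectrum with a cutoff. Taking first the limit along the sequence and then widening the band, we find $\Err\to0$, uniformly over all probes with given $\Lambda$ and $\tau$.

We next show that the smallness of $\Delta$ is necessary. Consider a sequence of systems with the same $\beta$ and the same band, with $\la A^6\ra$ bounded, and suppose that $\Err\to0$ for each fixed probe. Choose a probe with levels $|0\ra,\dots,|4\ra$ and an uncoupled level $|*\ra$, prepared in $(|0\ra+|*\ra)/\sqrt2$, and let
\be
S(t)=\theta\sum_{j=1}^4f_j(t)\,\big(|j\ra\la j-1|+|j-1\ra\la j|\big)\,.
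\ee
The $f_j$ are smooth real pulses with disjoint supports, which follow one another in the order of their index. We expand $U$ three times from the right and three times from the left. The remainder is an integral of terms $VVV\,U\,VVV$, whose averages are uniformly of order $\theta^6$, by Eq.\,(\ref{holder}) and the bound on $N_6(A)$. The fifth order term vanishes by parity. Hence
\be
2\,\la4|\rho_P|*\ra=\theta^4\,\la A[f_4]A[f_3]A[f_2]A[f_1]\ra+O(\theta^6)\,.
\ee
We subtract the same expression for the oscillators, take the limit along the sequence, and then let $\theta\to0$. It follows that $\kappa$, smeared with the pulses, tends to zero.

For complex $z$ we have $A(z)=A[f_z]$, where $\hat f_z(\omega)=e^{i\omega z}\hat f(\omega)$. The functions $\kappa$ are therefore entire in the four times, and uniformly bounded on compact sets. By Montel's theorem every subsequence has a locally uniformly convergent subsequence. Its limit vanishes on an open set of real times, hence everywhere. By Eq.\,(\ref{kappa}), $\Delta\to0$ uniformly on bounded intervals. As $\Delta(t)\le CN_4(A)^2$ for all $t$, this implies $\delta_1\to0$. In view of Eq.\,(\ref{main}), {\it for a fixed band and bounded sixth moments, the mapping becomes exact for all probes if and only if $\delta_1\to0$.}

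Two examples show that Eq.\,(\ref{main}) is optimal. They use instantaneous kicks, which are limits of pulses with the same $\Lambda$. In the first, we take $N$ independent systems with levels $0,\omega,2\omega$, and $A=N^{-1/2}\sum_lA_l$. Each $A_l$ has zero diagonal elements and all other elements equal to $1/\sqrt2$, so that $\la A_l^2\ra=1$ and $\la A_l^3\ra=1/\sqrt2$. The commutator is an average of $N$ independent bounded terms, and $\delta_0\le CN^{-1/2}$. The coherence of a qubit kicked through $|1\ra\la1|$ measures
\be
\la e^{iA}\ra=e^{-1/2}\Big(1-\frac{i}{6\sqrt{2N}}+O(N^{-1})\Big)\,,
\ee
whereas the oscillators give $e^{-1/2}$. Thus {\it the first power of $\delta_0$ cannot be improved.}

In the second example, we truncate an oscillator of frequency $\omega$ to the levels $0,\dots,n$ and take $A\propto c+c^\dagger$, with $\la A^2\ra=1$. Since $[c,c^\dagger]=1-(n+1)|n\ra\la n|$, we have $\delta_0\le Cne^{-\beta\omega n/2}$, while $1\le\|A\|\le C\sqrt n$. We apply a classical kick of strength $s_0$ at $t=0$. At $t=\pi/2\omega$ we measure the expectation of $e^{i\theta A}$ with a qubit, choosing $\theta=1/\|A\|$. For the real system its real part is at least $\cos1$. For the oscillators the first kick shifts $A_{osc}(\pi/2\omega)$ by $2s_0\tanh(\beta\omega/2)$, and the expectation is negative when this shift equals $\pi/\theta$. Hence $\Err\ge\cos1$ with $\Lambda\le C\sqrt n$, and {\it the coefficient of $\delta_0$ must grow exponentially in $\Lambda^2$.}

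Finally, let us ask what follows if linear response to classical forces is exact. Let $A$ be band limited, with all moments finite. Let $L_n$ be the linear span of the nested commutators $[\cdots[A(t_1),A(t_2)],\cdots,A(t_n)]$. It is closed under adjoints and time evolution, and $[L_m,L_n]\subset L_{m+n}$ by the Jacobi identity. Up to a phase, the susceptibility $\chi^{(n-1)}$ of order $n-1$ is the average of this commutator for $t_1>\dots>t_n$. The average is entire in the times. Hence $\chi^{(n-1)}=0$ means that all elements of $L_n$ have zero average.

Suppose that $\chi^{(2n-1)}=0$. For $X\in L_n$ we then have
\be
0=\la[X^\dagger,X(t)]\ra=\sum_{i,j}(\varrho_j-\varrho_i)\,|X_{ij}|^2\,e^{i(E_i-E_j)t}\,.
\ee
Terms with the same frequency have the same sign, so $X_{ij}=0$ for $E_i\ne E_j$. In other words, all elements of $L_n$ are conserved. If also $\chi^{(2n+1)}=0$, then $[X,A(t)]\in L_{n+1}$ is conserved as well. But this commutator has no matrix elements with $E_i=E_j$, because $X$ is conserved and $A$ has none. Therefore $L_{n+1}=0$.

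Whenever $L_{m+1}=0$ with $m\ge3$, we have $L_{2m-2}=L_{2m}=0$, and the same argument gives $L_m=0$. We thus descend to $L_3=0$. Then $L_4=0$, so the elements of $L_2$ are conserved. The Hermitian matrices $i[A(t),A(s)]$ consequently commute with $H$, with $A$ and with each other. Diagonalizing them in each energy eigenspace, we split the Hilbert space into sectors, invariant under $H$ and $A$, in which $D=0$. In each sector, Eq.\,(\ref{fdt}) is exactly Wick's recursion.

We have obtained a thermal counterpart of Baumann's theorem\,\cite{bau}. {\it If two consecutive odd order susceptibilities vanish, for instance $\chi^{(3)}$ and $\chi^{(5)}$, then all nonlinear susceptibilities vanish. All correlation functions of $A$ are then those of a statistical mixture of oscillator systems at the same temperature.} The mixture cannot be avoided, since an oscillator whose coupling constant depends on a conserved label responds linearly.

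\section{Comments and conclusions}

Our result is specific to $0<T<\infty$. At $T=0$, a two-level system with an off-diagonal $A$ has $\Delta=0$, although it is not an oscillator. At $T=\infty$, a ladder of $n$ equally spaced levels with equal nearest neighbour matrix elements has $\Delta=O(n^{-1/2})$, while $A$ remains bounded and cannot become Gaussian. The derivation reflects both facts. A finite $\beta\Omega$ lets equilibrium averages control the excited states, through Eq.\,(\ref{holder}). A positive $\beta\omega_0$ gives the contraction $q<1$ which produces the Gaussian tails.

The criterion is easily applied to fermions. Consider a free Fermi gas with occupations $n_F$, and a one-body observable $A$ with $\la A^2\ra\le1$ whose one-particle matrix $v$ is band limited. The commutator is again a one-body operator. With $\sigma=(1-n_F)^{1/2}$, the fermionic Wick theorem gives
\be
\la A^2\ra=\|\sigma\,v\,n_F^{1/2}\|_2^2\,,\qquad
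\Delta(t)=\|\sigma\,[v(t),v]\,n_F^{1/2}\|_2\le2\,\|\sigma v\sigma^{-1}\|\,.
\ee
In one-particle energy shells of width $\Omega$, the matrix $v$ has three block diagonals. Across two adjacent shells, $\sigma$ changes by a factor of at most $e^{\beta\Omega}$. Hence $\delta_0\le6e^{\beta\Omega}\|v\|$. The gas acts as a Bose bath up to an error linear in the largest scattering amplitude $\|v\|$, whatever its geometry and particle number.

More generally, for $A=N^{-1/2}\sum_lA_l$ the commutator is the average over $l$ of the operators $\sum_{l'}[A_{l'}(t),A_l]$. Our condition is a law of large numbers for this single quantity, whether or not the components interact.

The results have some limitations. We have treated one coupling operator and thermal states, whereas\,\cite{fm} allows several operators and any stationary product state. We have assumed a discrete spectrum, so infinite systems are reached through bounds which are uniform in the volume. We do not claim that the exponent $1/4$ in Eq.\,(\ref{general}) is optimal. Also, Eq.\,(\ref{main}) is informative only for $\Lambda^2$ up to order $\ln(1/\delta_k)$. The truncated oscillator shows that further hypotheses are needed to go beyond this.

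In summary, the average of $[A(t),A(0)]$ determines which oscillators should replace a thermal system, and its variance determines how accurate the replacement is, to all orders in the coupling.

\end{document}
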